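\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Higher rank Kashaev invariants for torus knots]{On the asymptotic expansion of the higher rank Kashaev invariants for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
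\begin{abstract}
We extend the Dubois--Kashaev formula for torus knots from $\mathfrak{sl}_2$ to every simple Lie algebra. The phases are Chern--Simons invariants, the leading coefficients involve the Reidemeister torsion, and the power of $N$ counts cusp forms of a triangle group. We also prove the $\g$-volume conjecture of Huynh and L\^e for all torus knots.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple Lie group with Lie algebra $\g$. This paper is about the knot invariants
\[
\langle K\rangle_N=J'_{Nu}(K;2\pi i/N),\qquad J'_\lambda(K;h)=\frac{J_\lambda(K;h)}{J_\lambda(\bigcirc;h)}.
\]
Here $J_\lambda$ is the quantum invariant of the zero--framed knot colored by the module of highest weight $\lambda-\rho$. Long roots have square length $2$, and
\[
J_\lambda(\bigcirc;h)=\prod_{\alpha>0}\frac{\sinh(h(\alpha,\lambda)/2)}{\sinh(h(\alpha,\rho)/2)}.
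\]
The vector $u$ is a fixed strictly dominant coweight, and $N$ runs through the arithmetic progression $\cN$ of positive rationals for which $Nu$ is a weight. By~\cite{Le}, $J'_\lambda\in\ZZ[e^{\pm h/D}]$, where $D\in\{1,2,3\}$ is the lacing number of $\g$. Hence $\langle K\rangle_N$ makes sense.

For $\g=\mathfrak{sl}_2$ and $u=\rho$ this is Kashaev's invariant~\cite{MM}. For any $\g$, the choice $u=D\rho$ gives the $\g$-Kashaev invariant of Huynh and L\^e~\cite{HL} at the root of unity of order $DN$. Their ``$\g$-volume conjecture'' says that its exponential growth rate is proportional to the simplicial volume of $S^3\setminus K$. For a torus knot it reads
\begin{equation}\label{VC}
\lim_{N\to\infty}\frac{\log|\langle K\rangle_N|}{N}=0.
\end{equation}
Multiples of $D\rho$ give the other roots of unity with a fixed numerator.

For $\mathfrak{sl}_2$ and a torus knot, Kashaev and Tirkkonen~\cite{KT} found the asymptotic expansion, which starts at the order $N^{3/2}$. Dubois and Kashaev~\cite{DK} expressed it through Chern--Simons invariants, Reidemeister torsions and symplectic areas. Our purpose is to do both for every $\g$ and every torus knot. The statement needs some notation.

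Let $\ft$ be the real span of the coroots, identified with its dual. Let $r$ be its dimension, $n$ the number of positive roots, $W$ the Weyl group and $d_1,\dots,d_r$ its degrees. Put $\e(x)=\exp(2\pi ix)$, both for numbers and for $x\in\ft_\CC$, and $\varpi(x)=\prod_{\alpha>0}(\alpha,x)$. From now on $K$ is the $(p,q)$ torus knot, with $p,q>1$ coprime. Let $S_{k}(\Gamma)$ be the space of cusp forms of weight $k$ for the triangle group $\Gamma$ of type $(p,q,\infty)$. Using the dimension formula~\cite[Theorem~2.24]{Sh}, set
\begin{equation}\label{Defd}
s=\sum_{j=1}^r\dim S_{2d_j}(\Gamma)=\sum_{j=1}^r\Bigl(d_j-\Bigl\lceil\frac{d_j}p\Bigr\rceil-\Bigl\lceil\frac{d_j}q\Bigr\rceil\Bigr),\qquad d=\frac{\dim\g}2+s.
\end{equation}
We also put
\[
A(x)=\frac{pq}2(x,x),\qquad c=\Bigl(pq-\frac pq-\frac qp\Bigr)\frac{|\rho|^2}2,\qquad
\tau(x)=\prod_{\alpha>0}\frac{2\sin\pi(\alpha,x)}{\Delta_K(\e((\alpha,x)))},
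\]
where $\Delta_K$ is the symmetric Alexander polynomial. The numbers $a_j(K)=\nabla^{2j}(\varpi\tau)(0)$, with $\nabla^2$ the Laplacian, are polynomials in the coefficients of the Conway polynomial. They are therefore of finite type.

Write $[y]=1$ if $y\in\ZZ$ and $[y]=0$ otherwise, and let $o(y)=[pqy]-[py]-[qy]\in\{1,0,-1\}$. For $\nu\in\ft$, the leading term of $\tau(\nu-u+x)$ at $x=0$ is a non--zero real multiple of
\[
f_\nu(x)=\prod_{\alpha>0}(\alpha,x)^{-o((\alpha,\nu))}.
\]
Let $\varepsilon_\nu$ be the sign of this multiple, and let $m(\nu)=-\deg f_\nu$. Let $V_\nu$ be the distribution with $\int V_\nu(y)e^{-(x,y)}dy=f_\nu(x)$ for $\Re x$ near $\nu$. Up to sign, it is a derivative of the convolution of the Lebesgue measures on the rays $\IR_+\alpha$, taken over the roots with $o((\alpha,\nu))=1$ and $(\alpha,\nu)>0$. We will see that $m(\nu)\le r+s$, and that the mean value
\begin{equation}\label{DefV}
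V(\nu)=\lim_{k\to\infty}k^{r/2}\int_\ft V_\nu(y)\,e^{-\pi k|y-(u-\nu)|^2}dy
\end{equation}
exists when $m(\nu)=r+s$. For the other $\nu$ we put $V(\nu)=0$. Finally, $\TT(\varrho)$ and $cs(\varrho)$ denote the adjoint Reidemeister torsion and the Chern--Simons invariant of a representation $\varrho$, normalized in Sections~\ref{STor} and~\ref{SCS}.

\begin{MainTheorem}
Let $\g$, $u$, $p$, $q$ be arbitrary. There is a finite set $\cV$ of rational points of $\ft$, containing the support of $V$, with the following properties.
\begin{enumerate}
\item For each $\nu\in\cV$ there is a non--abelian representation $\varrho_\nu\colon\pi_1(S^3\setminus K)\to G$ with unipotent meridian and $cs(\varrho_\nu)\equiv A(u-\nu)\pmod\ZZ$.
\item As $N\to\infty$ in $\cN$, one has to all orders
\begin{multline}\label{MainEq}
\e(-c/N)\,\langle K\rangle_N\sim\sum_{\nu\in\cV}\e(-NA(u-\nu))\sum_{j\ge0}c_{\nu,j}N^{d-j/2}\\
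+\frac1{|W|\varpi(\rho)}\sum_{j\ge n}\frac{a_j(K)}{(4\pi)^jj!}(ipqN)^{n-j},
\end{multline}
where the $c_{\nu,j}$ are constants and
\begin{equation}\label{Lead}
c_{\nu,0}=e^{i\pi(d+r)/2}\,\varepsilon_\nu\sqrt{\TT(\varrho_\nu)}\;\frac{V(\nu)A(\nu)^n}{n!\,\varpi(u)}.
\end{equation}
\item The set $\cN$ is a finite union of arithmetic progressions, on each of which $\langle K\rangle_N\sim CN^{d'}$ for some $C\ne0$ and some $d'\in\frac12\ZZ$, $d'\le d$. In particular \eqref{VC} holds.
\end{enumerate}
\end{MainTheorem}

\begin{remark}
Take $\g=\mathfrak{sl}_2$ and $u=\rho$. Then $d=3/2$, and $V(\nu)=1/\sqrt2$ at the points $\nu=k\rho/pq$ with $0<k<pq$, $p\nmid k$, $q\nmid k$. There $A(\nu)=k^2/4pq$ and $A(u-\nu)=(pq-k)^2/4pq$. The two bifurcation points on a component of the character variety carry opposite signs, and the difference of their areas $A(\nu)$ is the trapezoid area $A^\diamond$ of~\cite{DK}. We recover the Main Theorem of~\cite{DK}, with the framing and signs used in~\cite[(1.1)]{MT}.
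\end{remark}

For the trefoil, $\Gamma=\mathrm{PSL}_2(\ZZ)$. Thus $d=\frac12\dim\g$ for $\mathfrak{sl}_2,\dots,\mathfrak{sl}_5$, and the cusp form of weight $12$ adds $1$ for $\mathfrak{sl}_6$. Different terms of \eqref{MainEq} can have the same phase, so the sharpness of $d$ is a separate question.

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item For each $\g$ there is a number $p_0$ such that, if $p,q\ge p_0$, then $\langle K\rangle_N\sim CN^d$ with $C\neq0$ along the multiples of some integer.
\item For all $\g,p,q,u$ and $t\in\IR$ one has $J'_{Nu}(K;2\pi i/(N+t))=O(N^d)$. For all $\g,p,q$ there is a $u$ such that, for $t$ outside a discrete set,
\[
\liminf_{N\to\infty}N^{-d}\,\bigl|J'_{Nu}(K;2\pi i/(N+t))\bigr|>0.
\]
\end{enumerate}
\end{theorem}

So $d$ is always the optimal exponent near the root of unity. We do not prove that it is always attained at $t=0$ when $\min(p,q)<p_0$, and we do not determine $d'$ on every progression.

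Earlier extensions of~\cite{DK} remain in rank one. They vary the parameter $h$~\cite{HM} or pass to cables~\cite{MT}; see also the upper bound of~\cite{vdV}. In higher rank, the $q$-series of torus knots are studied in~\cite{Park,Kan}, closed Seifert manifolds in~\cite{HT}, and a volume conjecture for symmetric powers in~\cite{CLZ}. We know of no earlier expansion of $\langle K\rangle_N$ for torus knots when $r>1$. Two difficulties are new there. The polar hyperplanes of $\tau$ meet each other and pass through saddle points. Moreover, non--abelian terms could cancel the last series in \eqref{MainEq}, so that \eqref{VC} does not follow from the expansion alone.

\subsection*{Organization}
Section~\ref{SRoot} collects facts on root systems and residues. Sections~\ref{STor} and~\ref{SCS} compute the torsion and construct the representations $\varrho_\nu$. Section~\ref{SQ} gives an integral formula for $\langle K\rangle_N$ and a non--vanishing lemma. The Main Theorem is proved in Section~\ref{SProof}, and Theorem~\ref{Sharp} in Section~\ref{SSharp}.

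\section{Review on root systems and iterated residues}\label{SRoot}

\subsection{Notation}
Let $\Phi$ be the root system, and $Q,P,Q^\vee,P^\vee$ the root, weight, coroot and coweight lattices. Put
\[
\delta_\lambda(x)=i^{-n}\sum_{w\in W}\sgn(w)\,\e((w\lambda,x)),\qquad \delta(x)=\delta_\rho(x)=\prod_{\alpha>0}2\sin\pi(\alpha,x).
\]
Then $\tau(x)=\delta(px)\delta(qx)/\delta(pqx)$, which is anti--invariant under $W$. For $\xi\in P^\vee$ let $\epsilon_\xi=(-1)^{(2\rho,\xi)}$. We have $\delta(x+\xi)=\epsilon_\xi\delta(x)$ and, because $pq-p-q$ is odd, $\tau(x+\xi)=\epsilon_\xi\tau(x)$. The function $o$ is even and $1$-periodic, so $f_{u-\nu}=f_\nu$. By the denominator formula,
\begin{equation}\label{Alt}
\sum_w\sgn(w)(wu,x)^j=0\quad(j<n),\qquad \sum_w\sgn(w)(wu,x)^n=n!\,\frac{\varpi(u)\varpi(x)}{\varpi(\rho)}.
\end{equation}

\subsection{Orders of poles}
Formula \eqref{Defd} defines a number $s(\Psi)$ for every root system $\Psi$, reducible or not.

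\begin{lemma}\label{Count}
\begin{enumerate}
\item If $\Psi'$ is a subsystem of $\Psi$, then $s(\Psi')\le s(\Psi)$.
\item If $pq(\alpha,\nu)\in\ZZ$ for all $\alpha\in\Psi$, then $\sum_{\alpha\in\Psi^+}o((\alpha,\nu))\le s(\Psi)+\operatorname{rank}\Psi$. Equality holds for $\nu=\rho_\Psi^\vee/pq$.
\end{enumerate}
In particular $m(\nu)\le r+s$ for all $\nu\in\ft$, and the points where equality holds lie in a lattice.
\end{lemma}

\begin{proof}
(1) The basic invariants of $\Psi$ restrict, on the span of $\Psi'$, to weighted homogeneous polynomials $R_j$ in the basic invariants of $\Psi'$. The $R_j$ have no common zero except the origin. Substituting cusp forms in them gives a polynomial map $\bigoplus_i S_{2d_i(\Psi')}(\Gamma)\to\bigoplus_jS_{2d_j(\Psi)}(\Gamma)$ whose zero fiber is one point. So the dimension of the source is at most that of the target.

(2) Let $\xi=pq\nu+kp\rho_\Psi^\vee$, with an integer $k$ so large that $\xi$ is strictly dominant. By Weyl's character formula for the dual system,
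\[
\prod_{\alpha\in\Psi^+}\frac{1-X^{(\alpha,\xi)}}{1-X^{(\alpha,\rho^\vee_\Psi)}}
\]
is a polynomial. Its order at a primitive $p$-th root of unity is non--negative. Hence $\sum_{\Psi^+}[q(\alpha,\nu)]$ is at least the number of positive roots of height divisible by $p$ (compare~\cite{Law}). There are $\#\{j: d_j(\Psi)>i\}$ roots of height $i$~\cite{Kos}, so this number is $\sum_j(\lceil d_j(\Psi)/p\rceil-1)$. Do the same with $p$ and $q$ exchanged, and use $|\Psi^+|=\sum_j(d_j(\Psi)-1)$.

For the last assertion take $\Psi=\{\alpha\in\Phi: pq(\alpha,\nu)\in\ZZ\}$. Equality forces it to have rank $r$.
\end{proof}

\subsection{Iterated residues}
We need only a small part of the theory in~\cite{BV}. Given linear coordinates $x_1,\dots,x_l$, the iterated residue $\Res=\Res_{x_l=0}\cdots\Res_{x_1=0}$ is the coefficient of $(x_1\cdots x_l)^{-1}$ in the expansion for $|x_1|\ll\dots\ll|x_l|\ll1$. Let $f$ be a product of integer powers of linear forms. We call $f$ \emph{degenerate} if $R(\partial)f=0$ for some non--zero polynomial $R$.

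\begin{lemma}\label{Deg}
\begin{enumerate}
\item If $f$ is degenerate, then $\Res(fF)=0$ for every holomorphic germ $F$.
\item The function $f_{\rho^\vee/pq}$ is not degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Derivatives have no residue, so $R(-y)\Res(f(x)e^{(x,y)})=0$. The second factor is a polynomial in $y$, which must vanish. Its coefficients are, up to factorials, the residues of $f$ times the monomials.

(2) Take the simple roots as coordinates, and let $\Phi_j$ be the subsystem generated by the first $j$ of them. The function is $\prod_j x_j^{-m_j}$ times a power series in the ratios $x_i/x_{i+1}$ with non--zero constant term. By Lemma~\ref{Count}, $m_j=s(\Phi_j)-s(\Phi_{j-1})+1\ge1$. So $F=\prod_jx_j^{m_j-1}$ is holomorphic and gives a non--zero residue.
\end{proof}

\section{Adjoint Reidemeister torsion for torus knots}\label{STor}

The group of $K$ is $\Pi=\langle a,b\mid a^p=b^q\rangle$. The meridian is $\mathsf m=a^{q'}b^{p'}$, where $pp'+qq'=1$, and the longitude is $\mathsf l=a^p\mathsf m^{-pq}$. We say that $\varrho\colon\Pi\to G$ has \emph{type} $v\in\ft$ if $\varrho(a)$ is conjugate to $\e(qv)$ and $\varrho(b)$ to $\e(pv)$. An example is the abelian representation $\varphi_v\colon\mathsf m\mapsto\e(v)$.

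We compute the torsion of such a $\varrho$ from the Seifert fibration, in the manner of Freed~\cite{Fr}. The knot exterior is simple homotopy equivalent to the double mapping cylinder of the coverings $S_a\leftarrow S\to S_b$, of degrees $p$ and $q$, from a regular fiber to the exceptional ones. Its chain complex is the cone of $C_*(S)\to C_*(S_a)\oplus C_*(S_b)$.

Let $\g^a,\g^b\subset\g^0$ be the subspaces fixed by $\varrho(a),\varrho(b),\varrho(a^p)$, and let $\pi_a,\pi_b$ be the orthogonal projections onto the first two. With coefficients in $(\g^0)^\perp$ the three circles are acyclic. With coefficients in $\g^0$, divide out the acyclic summands of $C_*(S_a)$ and $C_*(S_b)$ given by the kernels of $\pi_a$ and $\pi_b$. What remains is, up to signs, the direct sum of
\[
C'\colon\ \g^0\xrightarrow{(\pi_a,\pi_b)}\g^a\oplus\g^b\qquad\text{and}\qquad C''\colon\ \g^0\xrightarrow{(p\pi_a,\,q\pi_b)}\g^a\oplus\g^b,
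\]
in degrees $1,0$ and $2,1$ respectively. Sweeping along the fibers is the isomorphism $C'\to C''$ that equals $1$, $p$, $q$ on $\g^0$, $\g^a$, $\g^b$.

Choose any basis of $H_*(C')$ and carry it over to $H_*(C'')$ by this isomorphism. We let $\TT(\varrho)$ be the absolute value of the resulting torsion. As in~\cite{DK}, the convention is that an acyclic circle with holonomy $g$ has torsion $\det(1-g)$. For $\mathrm{SL}_2(\CC)$ and irreducible $\varrho$, formula \eqref{TorF} below gives $pq$ times the longitudinal torsion of~\cite{DK}.

\begin{prop}\label{PTor}
If $\varrho$ has type $u-\nu$, then the leading term of $\tau(\nu+x)$ at $x=0$ is
\[
\epsilon_u\varepsilon_\nu\,(2\pi pq)^{-m(\nu)}(pq)^{r/2}\sqrt{\TT(\varrho)}\;f_\nu(x).
\]
\end{prop}

\begin{proof}
The torsions of $C'$ and $C''$ cancel, except for the determinant of the isomorphism between them. Writing $\det'$ for the product of the non--zero eigenvalues, we get
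\begin{equation}\label{TorF}
\TT(\varrho)=\frac{\det'(1-\Ad\varrho(a))\,\det'(1-\Ad\varrho(b))}{p^{\dim\g^a}\,q^{\dim\g^b}\,\det'(1-\Ad\varrho(a^p))}.
\end{equation}
The Cartan subalgebra contributes $(pq)^{-r/2}$ to $\sqrt{\TT(\varrho)}$. A positive root $\alpha$, with $y=(\alpha,\nu)$, contributes $p^{-[qy]}q^{-[py]}$ times the expression $|2\sin\pi qy\cdot2\sin\pi py/2\sin\pi pqy|$ with its vanishing factors omitted. In the leading term of $\tau$ the omitted factors give
\[
(2\pi q)^{[qy]}(2\pi p)^{[py]}(2\pi pq)^{-[pqy]}=(2\pi pq)^{-o(y)}p^{-[qy]}q^{-[py]}.
\]
This proves the equality of absolute values. The sign is the definition of $\varepsilon_\nu$.
\end{proof}

\section{$G$-Chern--Simons invariant for torus knots}\label{SCS}

\subsection{The Kirk--Klassen formula}
Let $\varrho_\sigma$, $0\le\sigma\le1$, be a path from the trivial representation to a representation $\varrho$. Suppose that the semisimple parts of $\varrho_\sigma(\mathsf m)$ and $\varrho_\sigma(\mathsf l)$ are simultaneously conjugate to $\e(x_\sigma)$ and $\e(y_\sigma)$, for a path $(x_\sigma,y_\sigma)$ with $x_0=y_0=x_1=0$. Then $\varrho(\mathsf m)$ is unipotent, and
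\begin{equation}\label{KK}
cs(\varrho)\equiv\int_0^1(x_\sigma,dy_\sigma)\pmod\ZZ.
\end{equation}
This is the variation formula of Kirk and Klassen~\cite{KK}, with $(\cdot,\cdot)$ in place of the trace form. For $\mathrm{SL}_2(\CC)$ it is the symplectic area of~\cite[\S4.2]{DK}. We use no other property of $cs$, and \eqref{KK} may be read as its definition.

\subsection{Representations attached to residues}
For a subspace $E\subset\ft$, let $f_{v,E}$ be the function on $E_\CC$ formed by those factors of $f_v$ for which $\alpha\in E$.

\begin{prop}\label{PCS}
Let $0\ne v\in E$ and suppose that $f_{v,E}$ is not degenerate. Then there is a non--abelian representation $\varrho$ of type $v$ with unipotent meridian and $cs(\varrho)\equiv A(v)$.
\end{prop}

\begin{proof}
The subsystem $\Psi=\{\alpha\in\Phi\cap E:pq(\alpha,v)\in\ZZ\}$ spans $E$, since otherwise a directional derivative kills $f_{v,E}$. Let $L\subset G$ be the connected semisimple subgroup with roots $\Psi$, let $\fl$ be its Lie algebra, and let $L_c$ be its standard compact form. The elements $a_0=\e(qv)$ and $b_0=\e(pv)$ lie in $L_c$, and $a_0^p=b_0^q$ is central in $L$. The proof has three steps.

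\emph{Step 1: a unitary representation without invariant vectors.}
Let $H$ be the connected centralizer of $\e(v)$ in $L_c$. Its roots are the $\alpha\in\Psi$ with $o((\alpha,v))=-1$. Let $U$ be the orthogonal complement, in the Lie algebra of $L_c$, of the sum of the centralizers of $a_0$ and $b_0$. Its weights are the $\alpha\in\Psi$ with $o((\alpha,v))=1$. For these, $(\alpha,v)\notin\frac12\ZZ$. So $U$ is the real $H$-module underlying the unitary module $\bigoplus_{\alpha\in\Xi}\g_\alpha$, where $\Xi$ consists of those weights with $\sin2\pi(\alpha,v)>0$. We have $f_{v,E}=\pm\varpi_H/\prod_{\Xi}\alpha$, where $\varpi_H$ is the product of the positive roots of $H$.

We claim that some $\xi\in U$ has a finite stabilizer in $H$. Suppose not. Let $\mu$ be the moment map of $U$, normalized by $(\mu(\xi),x)=\sum_\Xi|\xi_\alpha|^2(\alpha,x)$ for $x\in E$. If $\mu(\xi)$ lies in $E$ and is regular for $H$, then the stabilizer algebra of $\xi$ is a non--zero subspace of $E$. The weights occurring in $\xi$ then span a proper subspace, which contains $\mu(\xi)$. So $\mu(U)\cap E$ lies in finitely many hyperplanes, and some polynomial $R\ne0$ vanishes on it.

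For $x\in E$ and $\epsilon>0$,
\[
\frac{\varpi_H(x)}{\prod_\Xi(\epsilon-i(\alpha,x))}=\mathrm{const}\int_Ue^{-\epsilon|\xi|^2}\,\varpi_H(x)\int_He^{i(\Ad_g\mu(\xi),x)}\,dg\,d\xi .
\]
By Harish-Chandra's formula, $\varpi_H(x)\int_He^{i(\Ad_gy,x)}dg$ is a constant times $\varpi_H(y)^{-1}\sum_w\sgn(w)e^{i(wy,x)}$ for regular $y\in E$. Passing to the limit, for every $y$ it is a combination of the $e^{i(wy,x)}$ with coefficients polynomial in $x$ of degree at most $n$. Therefore $R(-i\partial)^{n+1}$ kills the displayed function. Letting $\epsilon\to0$ shows that $f_{v,E}$ is degenerate, a contradiction.

Now $U$ is the slice at the base point for the action of the connected centralizer $Z(a_0)^\circ$ on $L_c/Z(b_0)^\circ$. By the slice theorem, $a_0$ and $gb_0g^{-1}$ have a finite common centralizer for some $g\in L_c$. Moving $1$ to $g$, we join $\varphi_v$ to a representation $\varrho'\colon\Pi\to L_c$ that fixes no non--zero vector of $\fl$. Along this path the meridian is conjugate in $L_c$ to $\e(x)$, where $x\in E$ moves continuously from $v$ to some $x'$. After a conjugation, $\varrho'(\mathsf m)=\e(x')$.

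\emph{Step 2: deformation by an Eisenstein series.}
Let $\Gamma=\Pi/\langle a^p\rangle$ act on the upper half plane as the triangle group, with $\mathsf m$ acting by $z\mapsto z+1$. The $\Ad\varrho'$-equivariant holomorphic $\fl$-valued functions that are bounded at the cusp are the sections of a vector bundle $\mathcal E$ on the compactified quotient $\mathbb P^1$. By unitarity and the maximum principle a global section is constant, so $H^0(\mathcal E)=0$. The sections of $\mathcal E^*\otimes\Omega^1_{\mathbb P^1}$ are the equivariant holomorphic forms $F(z)dz$ with $F\to0$ at the cusp. By Serre duality this bundle has no $H^1$. So every vector fixed by $\varrho'(\mathsf m)$ is the limit at the cusp of $F$, for some global equivariant holomorphic form $F(z)dz$. Choose $F$ with limit $x'$.

For $0\le\sigma\le1$ solve $Y'=2\pi i\sigma FY$, $Y(i)=1$, with values in $L$. By equivariance,
\[
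\varrho'_\sigma(\gamma)=Y(\gamma z)^{-1}\varrho'(\gamma)Y(z)
\]
does not depend on $z$ and defines a representation of $\Pi$, with $\varrho'_0=\varrho'$. Evaluating at the fixed points of $a$ and $b$ shows that it has type $v$. The element $\varrho'_\sigma(\mathsf m)$ is conjugate to $Y(z)Y(z+1)^{-1}\e(x')$, which tends to $\e((1-\sigma)x')$ as $z\to i\infty$. Its semisimple part is therefore conjugate in $L$ to $\e((1-\sigma)x')$. Put $\varrho=\varrho'_1$.

\emph{Step 3: the invariant.}
Join the trivial representation to $\varphi_v$ through abelian ones, for which $y=0$. Then follow the two paths above, along which $x$ goes from $v$ to $0$. On them $a^p$ is sent to $\e(pqv)$, so $y=pq(v-x)$. Thus \eqref{KK} gives $cs(\varrho)\equiv-\int_v^0pq\,(x,dx)=A(v)$.

Since $f_{v,E}$ is not a polynomial, $\Xi$ is not empty and $a_0\ne1$. So $\varrho(a)$ differs from the unipotent element $\varrho(\mathsf m)^q$, and $\varrho$ is not abelian.
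\end{proof}

\section{The quantum invariants of torus knots}\label{SQ}

\subsection{Review on the integral representation}
The following computation is that of~\cite{KT} in rank one. For general $\g$, Gaussian integrals of this kind appear in~\cite{Bea}.

Let $h=2\pi i/k$, $\chi_\lambda=\delta_\lambda/\delta$ and $\theta_\lambda=\e((|\lambda|^2-|\rho|^2)/2k)$. The Rosso--Jones formula~\cite{RJ} is
\[
J_\lambda(K;h)=\theta_\lambda^{-pq}\sum_\kappa c_\kappa\,\theta_\kappa^{q/p}\,\frac{\delta(\kappa/k)}{\delta(\rho/k)},\qquad\text{where }\chi_\lambda(px)=\sum_\kappa c_\kappa\chi_\kappa(x).
\]
For the mirror image one changes $h$ to $-h$. Let $\mathcal G_k$ be the linear form on trigonometric polynomials with $\mathcal G_k[\e((\kappa,x))]=\e(|\kappa|^2/2pqk)$. Expanding both factors, we find
\[
\mathcal G_k[\delta_\kappa(qx)\delta(px)]=i^{-n}|W|\;\e\Bigl(\frac{q|\kappa|^2}{2pk}+\frac{p|\rho|^2}{2qk}\Bigr)\delta(\kappa/k).
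\]
Since $\sum_\kappa c_\kappa\delta_\kappa(qx)\delta(px)=\delta_\lambda(pqx)\tau(x)$, it follows that
\begin{equation}\label{RJ}
\delta(\lambda/k)\,J'_\lambda(K;h)=\frac{i^n}{|W|}\,\e\Bigl(\frac{c-A(\lambda)}k\Bigr)\,\mathcal G_k[\delta_\lambda(pqx)\tau(x)].
\end{equation}
For $0\le\arg z\le\pi$ put
\[
\omega=e^{-i\pi/4-(i/2)\arg z},\qquad I_z[F]=\int_{\omega\ft}F(x)\,\e(-zA(x-u))\,dx,
\]
where $dx$ is the holomorphic extension of the Euclidean volume form.

\begin{prop}\label{PInt}
For $N\in\cN$ and $k=N+t>0$,
\begin{align}
\delta(Nu/k)\,J'_{Nu}(K;2\pi i/k)&=\e\Bigl(\frac{c+tNA(u)}k\Bigr)(ipqk)^{r/2}\,I_N[\e(-tA)\tau],\label{Intt}\\
\e(-c/N)\,\langle K\rangle_N&=\epsilon_u\frac{(pq)^{r/2}(iN)^{n+r/2}}{n!\,\varpi(u)}\,I_N[A^n\tau].\label{Int0}
\end{align}
\end{prop}

\begin{proof}
For $k>0$ we have $\mathcal G_k[F]=(ipqk)^{r/2}\int_{\omega\ft}F(x)\e(-kA(x))dx$, and $\tau$ is bounded on $\omega\ft$. As $\tau$ is anti--invariant, the $|W|$ terms of $\delta_\lambda$ contribute equally to \eqref{RJ}. Completing the square gives \eqref{Intt}. As $t\to0$ we have $\delta(Nu/k)\sim\epsilon_u(-2\pi t/N)^n\varpi(u)$. Comparing the first Taylor coefficients in $t$ that can be non--zero gives \eqref{Int0}.
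\end{proof}

\subsection{A non--vanishing lemma}
The next proof adapts Habiro's argument for the injectivity of evaluation and Taylor maps on cyclotomic completions~\cite{Hab}.

\begin{lemma}\label{NonVan}
Let $N_0\in\cN$. Then $\langle K\rangle_{\ell N_0}\ne0$ for all but finitely many primes $\ell$.
\end{lemma}

\begin{proof}
Put $X=e^{h/D}$ and $F_m(X)=J'_{mN_0u}(K;h)\in\ZZ[X^{\pm1}]$ for $m\ge1$. Then $F_m(1)=1$. Let $\zeta=\e(1/DN_0)$, of order $g$. For a power $\eta$ of $\zeta$, write
\[
F_m(X)=\sum_{j\ge0}P_{\eta,j}(m)(X-\eta)^j,\qquad P_{\eta,j}(m)\in\ZZ[\zeta].
\]

We first show that $P_{\eta,j}$ is a polynomial in $m$. Let $\lambda=mN_0u$ and $h=2\pi i\,l/N_0+\epsilon$ with $l\in\ZZ$. For $\Im x$ strictly dominant, expand $\tau(x)=\sum_{\kappa\in\rho+Q}\gamma_\kappa\e((\kappa,x))$. Up to a factor independent of $m$, the right side of \eqref{RJ} is the value at $x=0$ of
\[
\sum_w\sgn(w)\,\e(pq(w\lambda,x))\sum_\kappa\gamma_\kappa\,e^{h(w\lambda,\kappa)+h|\kappa|^2/2pq}\,\e((\kappa,x)),
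\]
a formal series in which all but finitely many terms cancel. At $\epsilon=0$ the factor $e^{h(w\lambda,\kappa)}$ equals $\epsilon_u^{lm}$, and $e^{h|\kappa|^2/2pq}$ is periodic in $\kappa$. So each Taylor coefficient in $\epsilon$ of the inner sum is $\epsilon_u^{lm}$ times a polynomial in $m$, whose coefficients are finite combinations of derivatives of translates of $\tau$. Take the constant term at $x=0$ along a generic line. It follows that the Taylor coefficients of the right side of \eqref{RJ} are $\epsilon_u^{lm}$ times polynomials in $m$.

On the left side, $\delta(\lambda/k)=\epsilon_u^{lm}\delta(\epsilon\lambda/2\pi i)$. Hence $P_{\eta,j}$ is a Laurent polynomial in $m$. Its values at the positive integers lie in $\ZZ[\zeta]$, so its coefficients lie in $\QQ(\zeta)$. Taking for $m$ large powers of $2$ shows that it has no pole.

Call $\eta$ \emph{null} if $P_{\eta,j}(0)=0$ for all $j$. Suppose that $\langle K\rangle_{\ell N_0}=0$ for infinitely many primes $\ell$. For large such $\ell$, the cyclotomic polynomial of order $g\ell$ divides $F_\ell$. Modulo $\ell$ it is the $(\ell-1)$-th power of that of order $g$, so $\ell$ divides $P_{\zeta,j}(\ell)$ for $j<\ell-1$. Thus infinitely many primes divide the numerator of $P_{\zeta,j}(0)$, and $\zeta$ is null.

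Next let $\eta$ be null, and let $\eta'$ be a power of $\zeta$ such that the order of $\eta'/\eta$ is a power of a prime $\ell$. The series
\[
P_{\eta',j}(m)=\sum_{i\ge j}\binom ijP_{\eta,i}(m)(\eta'-\eta)^{i-j}
\]
converges $\ell$-adically, uniformly in $m$. Letting $m$ run through the powers of $\ell$, we see that $\eta'$ is null. After finitely many such steps $1$ is null. This contradicts $P_{1,0}=1$.
\end{proof}

\section{Proof of the Main Theorem}\label{SProof}

We first expand $I_z$. The parameter $z$ is allowed to be complex, which is needed both for the leading coefficient and for part (3). The letter $C$ denotes positive constants.

\begin{prop}\label{PExp}
The limit \eqref{DefV} exists when $m(\nu)=r+s$. There is a finite set $\cV\not\ni u$ of rational points, containing the support of $V$, such that each $u-\nu$ with $\nu\in\cV$ satisfies the hypothesis of Proposition~\ref{PCS} for some $E$. Let $\varrho_\nu$ be the resulting representation.

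For every entire function $\psi$ with $|\psi(x)|\le Ce^{C|x|^2}$, and for $\Im z\ge0$, $|z|\ge z_0(\psi)$,
\[
I_z[\psi\tau]=\sum_{\nu\in\cV\cup\{u\}}\e(-zA(u-\nu))L_\nu(z),\qquad L_u(z)=\int_{\omega\ft}(\psi\tau)(u+x)\,\e(-zA(x))\,dx.
\]
The $L_\nu$ are holomorphic in $z$, and there are constants $l_{\nu,j}$ such that for all $J\ge1$
\begin{equation}\label{Gev}
\Bigl|L_\nu(z)-\sum_{0\le j<J}l_{\nu,j}z^{s-j/2}\Bigr|\le C^{J}J^{J/2}|z|^{s-J/2}.
\end{equation}
Moreover $l_{u,0}=0$, and for $\nu\in\cV$
\begin{equation}\label{l0}
l_{\nu,0}=i^{r+s}(pq)^{-r/2}\,\epsilon_u\varepsilon_\nu\sqrt{\TT(\varrho_\nu)}\;V(\nu)\,\psi(\nu).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: moving the contour.} We use Langlands' method of successive residues; compare~\cite{HO}. Let $\mathbb B\subset\ft$ be the open ball of center $u$ and radius $|u|+1$. We have $|\Re\omega|\le|\Im\omega|$. So $|\Re(\alpha,x)|\le|\Im(\alpha,x)|+C$ within distance $1$ of $\mathbb B+\omega\ft$, uniformly in $\omega$. On this region $\psi\tau$ is a holomorphic function bounded by $Ce^{C|x|^2}$, divided by the equations of finitely many hyperplanes $(\alpha,x)=y$ with $o(y)=1$. By Cauchy's estimates its derivatives have the same form. None of these hyperplanes contains $0$ or $u$.

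A \emph{flat} $\cF$ is a non--empty intersection of such hyperplanes in $\ft$, or $\ft$ itself. Let $\vec\cF$ be its direction, and $u_\cF$ the orthogonal projection of $u$ on it, which is a rational point. Call $x_0\in\cF\cap\mathbb B$ \emph{generic} if it lies on no hyperplane of the family except those containing $\cF$. The cycle $x_0+\omega\vec\cF$ then stays at a positive distance from the other hyperplanes, because $\omega$ is not real.

Integrals over this cycle do not change while $x_0$ remains generic. Suppose that $x_0$ crosses a flat $\cF'$ of codimension one in $\cF$, perpendicularly and at a generic point $x_0'$ of $\cF'$. By the residue theorem in the normal coordinate, the integral changes by $\pm2\pi i$ times the integral of the residue over $x_0'+\omega\vec{\cF'}$.

Move $x_0$ from $0$ to $u$ inside $\mathbb B$. In each flat $\cF$ that appears, move the base point to $u_\cF+\eta$, where $\eta\in\vec\cF$ is such that $u_\cF+\sigma\eta$ is generic for $0<\sigma\le1$. Repeat this in the smaller flats. The result is that $I_z[\psi\tau]-L_u(z)$ is a finite sum of terms
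\begin{equation}\label{Term}
\pm(2\pi i)^l\int_{\eta+\omega E^\perp}\Res_x\bigl[(\psi\tau)(\nu+x+y)\,\e(-zA(x+y-v))\bigr]\,dy.
\end{equation}
Here $\nu=u_\cF$, $E=\vec\cF^{\perp}$, $l=\dim E\geq1$ and $v=u-\nu\in E\setminus\{0\}$. The iterated residue is taken in suitable coordinates on $E$. The list of terms does not depend on $\psi$ or $z$.

\emph{Step 2: the residue.} Write $(\psi\tau)(\nu+x+y)=f_{v,E}(x)g(x,y)$. For $y$ on the cycle, $g$ is holomorphic at $x=0$. If $f_{v,E}$ is degenerate, the term vanishes by Lemma~\ref{Deg}. Let $\cV$ be the set of points $\nu$ in the remaining terms, and define $L_\nu$ by collecting the terms with the same $\nu$.

Put $m=m(\nu)$ and $m'=-\deg f_{v,E}$. Lemma~\ref{Count} gives
\begin{equation}\label{Two}
m-r\le s,\qquad m'-l\le s.
\end{equation}
We have $A(x+y-v)=A(v)+A(y)+(A(x)-pq(v,x))$, and the last bracket vanishes at $x=0$. By homogeneity the residue in \eqref{Term} is therefore
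\[
\e(-zA(v))\,\e(-zA(y))\sum_{j=0}^{m'-l}z^jg_j(y),
\]
where $g_j$ is a linear combination of $x$-derivatives of $g$ at $x=0$, of order at most $m'-l-j$.

Near the origin, $g$ is the product of $f_v(x+y)/f_{v,E}(x)$, which is homogeneous of degree $m'-m$, and of the holomorphic germ $\phi=(\psi\tau)(\nu+\cdot)/f_\nu$. Thus the homogeneous components of $g_j$ have degree at least $l+j-m$. The component of that degree is $\phi(0)$ times a function independent of $\phi$.

\emph{Step 3: the remaining integral.} Write $g_j=F/\Lambda$, where $\Lambda$ is a product of real linear forms not vanishing at $\eta$. The function $F$ is holomorphic near $0$ and bounded by $Ce^{C|y|^2}$ on the cycles $\sigma\eta+\omega E^\perp$, $0\le\sigma\le1$. On these cycles its Taylor remainder of order $J$ is at most $C^{J+1}|y|^Je^{C|y|^2}$. This follows from Cauchy's estimates for small $y$, and from bounding $F$ and its Taylor polynomial separately for the other $y$.

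Use the cycle $y=|z|^{-1/2}(\eta+\omega w)$, $w\in E^\perp$. There
\[
|\Lambda(y)|\ge C^{-1}|z|^{-\deg\Lambda/2},\qquad |\e(-zA(y))|\le Ce^{-|w|^2}.
\]
For large $|z|$ the remainder thus contributes at most $C^{J+1}J^{J/2}|z|^{(\deg\Lambda-J-r+l)/2}$ to $\int g_j(y)\e(-zA(y))dy$. A small rotation of $\omega$ does not change these integrals, so they are holomorphic in $z$. By scaling, a homogeneous component of degree $k$ contributes a constant times $z^{-(k+r-l)/2}$.

The largest power of $z$ coming from $z^jg_j$ is hence at most
\[
j-\frac{(l+j-m)+r-l}2=\frac{j+(m-r)}2\le s,
\]
by \eqref{Two}. The term $L_u$ is the case $l=j=0$, $m=-n$. This proves \eqref{Gev}. It also shows that $l_{\nu,0}=\beta_\nu\phi(0)$, where $\beta_\nu$ is independent of $\phi$ and vanishes unless $m(\nu)=r+s$. We put $\beta_\nu=0$ for $\nu\notin\cV$.

\emph{Step 4: the leading coefficient.} Let $\nu$ be any point with $m(\nu)=r+s$, and let $v=u-\nu$. The distribution $V_\nu$ is supported in the half space $(\nu,y)\ge0$. So the limit \eqref{DefV} is zero when $(\nu,v)<0$, and in particular when $\nu\notin\mathbb B$.

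For $\nu\in\mathbb B$, apply Steps 1--3, with the same paths, to $f_\nu(\cdot-\nu)$ in place of $\psi\tau$. All its poles pass through $\nu$, so only flats containing $\nu$ contribute. Take $z=ik/pq$ with $k\to+\infty$. Then $\omega=-i$, and a flat $\cF$ contributes $O(k^Ce^{\pi k|u-u_\cF|^2})$. If $\nu\in\cF$ and $u_\cF\ne\nu$, then $|u-u_\cF|<|v|$. Consequently
\[
I_z[f_\nu(\cdot-\nu)]=z^se^{\pi k|v|^2}\bigl(\beta_\nu+O(k^{-1/2})\bigr).
\]
On the other hand, $f_\nu(x-\nu)=(-1)^{r+s}\int V_\nu(y)e^{(x-\nu,y)}dy$ for $x\in i\ft$, and $V_\nu$ is homogeneous of degree $s$. Integrating first in $x$ gives
\begin{align*}
I_z[f_\nu(\cdot-\nu)]&=(-1)^{r+s}(-i)^rk^{-r/2}\int V_\nu(y)\,e^{(v,y)-|y|^2/4\pi k}\,dy\\
&=(2\pi i)^{r+s}(pqz)^s\,e^{\pi k|v|^2}\;k^{r/2}\int V_\nu(y)\,e^{-\pi k|y-v|^2}\,dy.
\end{align*}
So the limit \eqref{DefV} exists, and $\beta_\nu=(2\pi i)^{r+s}(pq)^sV(\nu)$. In particular $V$ vanishes outside $\cV$. Proposition~\ref{PTor} gives the value of $\phi(0)$, and \eqref{l0} follows.
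\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Propositions~\ref{PExp} and~\ref{PCS}.

For part (2), insert Proposition~\ref{PExp} with $\psi=A^n$ in \eqref{Int0}. Since $n+r/2+s=d$, the points of $\cV$ give the first sum in \eqref{MainEq}, and \eqref{l0} gives \eqref{Lead}. In $L_u$ we have $\tau(u+x)=\epsilon_u\tau(x)$, so we may antisymmetrize $A(u+x)^n$ in $x$. By \eqref{Alt}, the contribution of $L_u$ to \eqref{Int0} is
\[
\frac{(ipqN)^n}{|W|\varpi(\rho)}\cdot(ipqN)^{r/2}\int_{\omega\ft}\varpi(x)\tau(x)\,\e(-NA(x))\,dx.
\]
The factor after the dot has the Gaussian expansion $\sum_ja_j(K)/(j!(4\pi ipqN)^j)$. Since $\varpi\tau$ vanishes to order $2n$, we have $a_j(K)=0$ for $j<n$. This gives the second sum in \eqref{MainEq}.

For part (3), the numbers $A(u-\nu)$ are rational. So $\cN$ splits into finitely many progressions on each of which all the $\e(-NA(u-\nu))$ are constants $\zeta_\nu$. On such a progression $I_N[A^n\tau]=L(N)$, where $L=\sum_\nu\zeta_\nu L_\nu$. It is enough to show that the expansion of $L$ has a non--zero coefficient.

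Suppose that it has none. Taking for $J$ in \eqref{Gev} the integer part of a small multiple of $|z|$, we get $L(z)=O(e^{-\epsilon|z|})$ for $\Im z\ge0$, with $\epsilon>0$. For a non--zero bounded holomorphic function on the half plane $\Im z\ge z_0$, the integral $\int_\IR\log|L(x+iz_0)|\,(1+x^2)^{-1}dx$ is finite. Hence $L=0$, and $\langle K\rangle_N=0$ for all large $N$ in the progression. By Dirichlet's theorem the progression contains $\ell N_0$ for some $N_0\in\cN$ and infinitely many primes $\ell$. This contradicts Lemma~\ref{NonVan}.
\end{proof}

\section{Optimality of the exponent}\label{SSharp}

\begin{proof}[Proof of Theorem~\ref{Sharp} (1)]
Let $p$ and $q$ be at least the Coxeter number. Then $r+s=n$. The points with $m(\nu)=n$ are the $\nu=\xi/pq$ with $\xi\in P^\vee$ and $\delta(\xi/p)\delta(\xi/q)\neq0$. For them $f_\nu=1/\varpi$. By Proposition~\ref{PTor}, $\varepsilon_\nu\sqrt{\TT(\varrho_\nu)}$ is a constant times the $W$-invariant function $\epsilon_\xi\delta(\xi/p)\delta(\xi/q)$.

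Let $T\ge0$ be the density of the image of the Lebesgue measure of $\IR_+^n$ under $(t_\alpha)\mapsto\sum_{\alpha>0}t_\alpha\alpha$. It is continuous if $r>1$; for $r=1$ we give it its mean value at the jump. For dominant $\nu$ as above,
\[
\sum_wV(w\nu)=B(\nu),\qquad\text{where }B(y)=\sum_w\sgn(w)T(wu-y).
\]
The Laplace transform of $B$ is $\sum_w\sgn(w)e^{(wu,x)}/\varpi(x)$. So $B$ is the Duistermaat--Heckman density of the orbit of $u$, and is $W$-invariant with compact support.

Take $N$ so divisible that all the phases in \eqref{MainEq} equal $1$. Changing $\xi$ to $-\xi$, we find that the coefficient of $N^d$ is a non--zero multiple of
\[
Z=\sum_{\xi\in P^\vee}\epsilon_\xi\,\delta(\xi/p)\,\delta(\xi/q)\,|\xi|^{2n}B(-\xi/pq).
\]
Put $\mathcal B(y)=\sum_\xi B(-\xi/pq)\e((\xi,y))$ and $y_w=\rho+\rho/p+w\rho/q$. Expanding the two factors $\delta$ and using the $W$-symmetry, $Z$ is a non--zero multiple of $\sum_w\sgn(w)\nabla^{2n}\mathcal B(y_w)$.

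For $\Im y$ strictly dominant let $\mathcal T(y)=\sum_\xi T(\xi)\e((\xi,y))$. By homogeneity of $T$,
\begin{equation}\label{BT}
\mathcal B(y)=(pq)^{r-n}\,\mathcal T(y)\sum_{w'}\sgn(w')\,\e(-pq(w'u,y)).
\end{equation}
The same identity with $pq$ replaced by $1$ and $u$ by $\rho^\vee$ shows that $\mathcal T$ is a trigonometric polynomial divided by $\prod_{\alpha>0}\sin\pi(\alpha^\vee,y)$. It is regular at $y_w$, because $0<(\alpha^\vee,\rho)<p$ and $p$ is prime to $q$.

The vector $pq\,y_w$ is a weight whose class modulo $Q$ does not depend on $w$. So $\e(-pq(w'u,y_w))$ depends neither on $w$ nor on $w'$. Apply $\nabla^{2n}$ to \eqref{BT}. In the term of index $w'$, the operator acting on $\mathcal T$ is
\[
\bigl(\nabla^2-4\pi ipq\,\partial_{w'u}-4\pi^2p^2q^2|u|^2\bigr)^n .
\]
By \eqref{Alt}, the alternating sum of these operators is a non--zero multiple of $\varpi(\partial)$. Therefore $Z$ is a non--zero multiple of $R(e^{i\pi/p},e^{i\pi/q})$, where $R$ is the rational function given for $|X|<1=|Y|$ by
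\[
R(X,Y)=\sum_{\xi\in P^\vee}T(\xi)\varpi(\xi)(-X)^{(2\rho,\xi)}\prod_{\alpha>0}\bigl(Y^{(\alpha,\xi)}-Y^{-(\alpha,\xi)}\bigr).
\]

This function depends only on $\g$. It is not zero, since its coefficient of $(Y-1)^n$ is $2^n\sum_\xi T(\xi)\varpi(\xi)^2(-X)^{(2\rho,\xi)}$ and $T\ge0$. Up to a common factor the $T(\xi)$ are rational, being volumes of rational polytopes. So the numerator of $R$ can be taken in $\QQ[X,Y]$. The fields $\QQ(e^{i\pi/p})$ and $\QQ(e^{i\pi/q})$ are linearly disjoint. Hence $Z\ne0$ as soon as both their degrees exceed the degree of this numerator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp} (2)]
The upper bound for $t=0$ is in the Main Theorem. For $t\ne0$ we have $|\delta(Nu/(N+t))|\sim(2\pi|t|/N)^n\varpi(u)$. By \eqref{Intt} and Proposition~\ref{PExp}, the quantity $N^{-d}|J'_{Nu}(K;2\pi i/(N+t))|$ equals
\[
\frac1{(2\pi|t|)^n\varpi(u)}\Bigl|\sum_{\nu\in\cV}\varepsilon_\nu\sqrt{\TT(\varrho_\nu)}\,V(\nu)\,\e\bigl(-NA(u-\nu)-tA(\nu)\bigr)\Bigr|+O(N^{-1/2}).
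\]
This proves the upper bound. As $N$ varies, the sum runs through finitely many entire functions of $t$. None of them vanishes identically if the support of $V$ has exactly one point of largest norm. We now choose $u$ with this property.

For $m(v)=r+s$, let $V_v^+$ be the distribution supported in the cone $\mathcal C$ of the positive roots whose Laplace transform is $f_v$. If $u-v$ is strictly dominant, then $V(u-v)$ is the mean value of $V_v^+$ at $v$, which does not depend on $u$. Let $\Sigma\subset\mathcal C$ be the set of $v$ for which this value is not zero. By Lemma~\ref{Count} it lies in a lattice.

The set $\Sigma$ is not empty. Indeed, all $v\in\rho^\vee/pq+P^\vee$ have $m(v)=r+s$ and the same distribution $V^+_v$, which is locally polynomial outside finitely many linear hyperplanes. If it were supported on these hyperplanes, a non--zero polynomial would annihilate it and $f_v$ would be degenerate, contrary to Lemma~\ref{Deg}. So it is a non--zero polynomial on some open cone. This polynomial cannot vanish at all points of $\rho^\vee/pq+P^\vee$ in that cone.

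For strictly dominant $u_0$, the function $(u_0,\cdot)$ has finite sublevel sets on $\Sigma$. Perturbing and rescaling, choose a strictly dominant $u_0\in P^\vee$ for which it has a unique minimum $v_0$ on $\Sigma$. Let $u=ju_0$ with $j$ large, so that $V(u-v_0)\ne0$.

Suppose that $\nu=u-v$ satisfies $V(\nu)\ne0$ and $|\nu|\ge|u-v_0|$. We have $(\nu,v)\ge0$, so
\[
|v|^2\le(u,v)\le|u|^2-|\nu|^2\le2(u,v_0).
\]
Thus $|v|=O(\sqrt j)$, the point $\nu$ is strictly dominant, and $v\in\Sigma$. Also $(u_0,v)\le2(u_0,v_0)$, so $v$ lies in a finite set independent of $j$. The inequality $|\nu|\ge|u-v_0|$ reads $2j(u_0,v-v_0)\le|v|^2-|v_0|^2$. For large $j$ it forces $v=v_0$.
\end{proof}

We close with an example outside the range of Theorem~\ref{Sharp} (1).

\begin{remark}
Let $K$ be the trefoil, $\g=\mathfrak{sl}_3$ and $u=\rho$, so that $d=4$. At a point with $m(\nu)=2$, two positive roots have $o=1$ and the third one, $\gamma$, has $o=0$. The torsion \eqref{TorF} equals $3$. For dominant $\nu$, the sum of $\varepsilon_{w\nu}V(w\nu)$ over $W$ is $-\varepsilon_\nu\partial_\gamma B(\nu)$. On the dominant chamber $\sqrt3\,B(y_1\alpha_1+y_2\alpha_2)=\max(0,1-\max(y_1,y_2))$.

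In the coordinates $6(\alpha_j,\nu)$, the orbits that contribute are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\nu&(1,1)&(4,1),\ (1,4)&(7,1),\ (1,7)&(5,5)\\
\hline
\varepsilon_\nu&-1&1&-1&1\\
\hline
6A(\nu)&1&7&19&25\\
\hline
\end{array}
\]
All of them have $A(u-\nu)\equiv1/6\pmod\ZZ$. Since $-1+2\cdot7^3-2\cdot19^3+25^3=12\cdot6^3$ and $3!\,\varpi(\rho)=12$, formula \eqref{Lead} gives
\[
\langle K\rangle_N=-N^4e^{-i\pi N/3}+O(N^{7/2}).
\]
\end{remark}

\end{document}
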